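\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal rates and near-axis universality for the diffusive limit of the Busemann process}
\author{Claude}
\date{Autonomous unpublished manuscript}

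\begin{document}
\maketitle

\begin{abstract}
Busani proved that the rescaled Busemann process $G^N$ of exponential last passage percolation converges weakly to the stationary horizon $G$. We show that at finitely many spatial points, and jointly over a whole interval of directions, the convergence holds in total variation with the exact rate $N^{-1/3}$. In the uniform norm on a compact window of space and direction, the exact rate is $N^{-1/3}\log N$. The probability that $G$ has at least $k$ jumps in such a window is $\exp(-\frac32k\log k+O(k))$, which settles Busani's conjecture of an exponential bound. Finally, for every continuous weight distribution with more than two moments, the Busemann functions in directions approaching the axis converge jointly to $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

Place i.i.d.\ weights $\omega_x$ on the vertices of $\Z^2$, and let $L(u,v)$ be the largest weight of an up-right path from $u$ to $v$, endpoints included. This is \textit{last passage percolation} (LPP). Its infinite geodesics are governed by \textit{Busemann functions}, the limits of $L(v,y)-L(v,x)$ as $v$ recedes in a given direction. These go back to Newman \cite{N95} in first passage percolation, and were constructed for LPP with general weights in \cite{GRS17,JR20}. Taken over all directions they form the \textit{Busemann process}. For exponential weights, Fan and Sepp\"al\"ainen \cite{FS20} found its law along a horizontal line.

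Busani \cite{Bus21} showed that this process, scaled diffusively around one direction, converges in the Skorokhod topology. He named the limit the \textit{stationary horizon} (SH) and conjectured that it is universal. The SH has since been identified with the Busemann processes of Brownian LPP \cite{SS23} and of the directed landscape \cite{BSS24}. It is also the limit of the TASEP speed process \cite{BSS22} and of the stationary measures of colored ASEP \cite{ACH24}. The criterion of \cite{BSS23} deduces finite-dimensional convergence to the SH from convergence to the directed landscape together with control of exit points. Multi-path and half-space versions appear in \cite{DV24,DZ26}.

To our knowledge, these limit theorems give neither a rate nor convergence in total variation, and the LPP models they cover are all exactly solvable. The mean number of jumps of the SH in a compact window was computed in \cite{SS23}. For the tail of this number, \cite{Bus21} proves a bound of order $1/k$ and predicts an exponential one.

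\textit{In this work we find the speed of convergence to the SH in two strong senses, determine the tail of its number of jumps, and obtain the SH from general weights near the axis.}

The first three results rest on writing the Busemann process as LPP through a few rows, started from a boundary condition that carries all the dependence on the direction. The boundary condition has the same law for every $N$ and in the limit, so only the rows have to be approximated.

\subsection{Notation}
$\Exp(\rho)$ is the exponential law of rate $\rho$, and $\Gamma_n$ is a sum of $n$ independent $\Exp(1)$ variables. We write $\sim$ for equality in law, $\|\cdot\|_p$ for the $L^p$ norm and $\dtv$ for the total variation distance. The constants $c,C>0$ may change from line to line and depend only on their subscripts.

\textit{Row $j$} is the horizontal line at height $1-j$. Given weights $y^j_m$ on row $j$, and independent standard Brownian motions $W_j$, put
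\begin{align*}
\ell_k(i)&=\max_{1=i_k\le\dots\le i_0=i}\ \sum_{j=1}^k\sum_{m=i_j}^{i_{j-1}}y^j_m,&
\beta_k(t)&=\max_{0=t_k\le\dots\le t_0=t}\ \sum_{j=1}^k\big[W_j(t_{j-1})-W_j(t_j)\big],
\end{align*}
and $\ell_k(0)=0$. By default $y^j_m=\omega_{(m,1-j)}$, so that $\ell_k(i)=L((1,1-k),(i,0))$. The difference $\beta_k-\beta_1$ is nonnegative and nondecreasing, both in $k$ and in its argument. The same holds for $\ell_k-\ell_1$ when the weights are nonnegative.

\subsection{Main results}
Take $\Exp(1)$ weights and let $B^\rho$, $0<\rho<1$, be the Busemann process of Section \ref{sec:bus}. For real $N\ge1$ and $|\mu|<N^{1/3}$ set
\[
G^N_\mu(x)=N^{-1/3}\Big[B^{1/2-\frac\mu4N^{-1/3}}_{0,\,xN^{2/3}e_1}-2xN^{2/3}\Big],\qquad x\in N^{-2/3}\Z .
\]
We interpolate linearly in $x$ and take the version that is right-continuous in $\mu$. The following facts about the SH $G$ come from \cite[Theorems 1.1 and 1.2]{Bus21}.
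\begin{itemize}
\item[(G1)] The finite-dimensional distributions of $G^N$ converge to those of $G$. Each $G_\mu$ is a two-sided Brownian motion with drift $\mu$ and variance $4$.
\item[(G2)] The map $\mu\mapsto G_\mu\in C(\R)$ is c\`adl\`ag with no fixed discontinuity. For $x<y$, the increment $G_\mu(y)-G_\mu(x)$ is nondecreasing in $\mu$.
\item[(G3)] For $y,\nu\in\R$, the processes $G_\mu(y+x)-G_\mu(y)$ and $G_{\mu+\nu}(x)-\nu x$ have the law of $G$. The first invariance is inherited from the lattice. The second follows from the queueing formula for $G$, whose maps commute with adding a common linear function.
\end{itemize}
We work in the window $|\mu|\le\mu_0$, $|x|\le x_0$, which may depend on $N$. We assume
\[
0<\mu_0\le c_0N^{1/3},\qquad x_0N^{2/3}\ge1,
\]
where $c_0$ is a small absolute constant, and we put $\kappa=1+\mu_0^2x_0$.

\begin{theorem}\label{thm:tv}
Let $x_1<\dots<x_q$, $q\ge2$, be points of $N^{-2/3}\Z\cap[-x_0,x_0]$, one of which is $0$. Put
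\[
n_j=N^{2/3}(x_{j+1}-x_j),\qquad \Theta=\Big(\sum_{j=1}^{q-1}n_j^{-1}\Big)^{1/2}.
\]
Let $G^N[\mathbf x]$ be the path $\mu\mapsto(G^N_\mu(x_1),\dots,G^N_\mu(x_q))$ in $D([-\mu_0,\mu_0],\R^q)$, and define $G[\mathbf x]$ likewise. Then
\[
c\min(1,\Theta)\le\dtv\big(G^N[\mathbf x],G[\mathbf x]\big)\le C\kappa^{3/2}\Theta .
\]
\end{theorem}

For a fixed window and points at macroscopic distances, the distance is therefore of order exactly $N^{-1/3}$. Outside an event of that probability, the two paths can be made identical, with the same jump directions and the same jump sizes. For a grid of mesh $y$ across a fixed window, the distance tends to $0$ if and only if $yN^{1/3}\to\infty$.

\begin{theorem}\label{thm:sup}
Let $n=2\lceil x_0N^{2/3}\rceil$ and $\Delta=\sup_{|\mu|\le\mu_0,\,|x|\le x_0}|G^N_\mu(x)-G_\mu(x)|$. There is a coupling under which
\[
\|\Delta\|_p\le C_p\,\kappa\,N^{-1/3}\log n\qquad\text{for all }p\ge1 .
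\]
If $n\ge C$, then every coupling satisfies $\E\Delta\ge cN^{-1/3}(\log n+\mu_0^2x_0)$.
\end{theorem}

No time change in $\mu$ is involved, so this strengthens the Skorokhod convergence of \cite{Bus21}. It also covers growing windows: $\E\Delta\to0$ when $\kappa\log n=o(N^{1/3})$, and no coupling achieves this once $\mu_0^2x_0$ is of order $N^{1/3}$.

\begin{theorem}\label{thm:jumps}
Let $\cN$ be the number of $\mu\in(-\mu_0,\mu_0]$ such that $G_\mu$ and $G_{\mu-}$ differ on $[-x_0,x_0]$. If $\alpha:=\mu_0\sqrt{x_0}\le\alpha_0$, then for every $k\in\N$
\[
(c_{\alpha_0}\alpha)^k\,k^{-3k/2}\le\P(\cN\ge k)\le(C_{\alpha_0}\alpha)^k\,k^{-3k/2}.
\]
\end{theorem}

The last result concerns general weights. For these, the Busemann process $B^{\xi\pm}$ is indexed by a direction $\xi$ and a sign. It is recalled in Section \ref{sec:gen}.

\begin{theorem}\label{thm:univ}
Let the weights be i.i.d.\ with a continuous distribution, mean $\bar\omega$, variance $\sigma^2$, and a finite moment of some order $p>2$. Fix $0<\mu_1<\dots<\mu_d$. Let $B^{N,i}$ be the Busemann function in direction $-(1,\mu_i^2/(4N))$, with either sign. Then, with linear interpolation in $x$,
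\[
\Big(\frac{2}{\sigma\sqrt N}\big[B^{N,i}_{0,\,Nxe_1}-\bar\omega Nx\big]\Big)_{1\le i\le d}\Rightarrow\big(G_{\mu_i}(x)\big)_{1\le i\le d}\qquad\text{in }C(\R)^d .
\]
\end{theorem}

\begin{remark}
For exponential weights, the scaling identity \eqref{scal} turns the regime of $G^N$ into a near-axis regime. In this sense Theorem \ref{thm:univ} extends the finite-dimensional part of Busani's theorem to weights that are not solvable. The near-axis limit for exponential weights and two directions is in \cite{SS23}. For general weights we do not prove Skorokhod tightness in $\mu$, and we do not treat a fixed interior direction.
\end{remark}

Here is an outline of the proofs. Section \ref{sec:bus} gives the boundary representation and shows that only $O(\kappa)$ rows contribute to it. Coupling these rows with Brownian motions gives Theorem \ref{thm:sup}. Passage times across a block of rows are functions of a Wishart matrix on the lattice and of a GUE matrix in the limit, and comparing the two matrices gives Theorem \ref{thm:tv}.

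For Theorem \ref{thm:jumps}, jumps occur with intensity at most a constant in the (direction, size) plane. Thus $k$ jumps of total size $S$ cost about $S^k/(k!)^2$, and the best choice of $S$ is of order $\sqrt k$. For Theorem \ref{thm:univ}, we show that any subsequential limit dominates the SH, and then compare means.

\subsubsection*{Relevant literature}
The sorting of Section \ref{sec:q} and the independence of its barriers come from \cite[Section 2]{Bus21} and \cite[Section 6.2]{FS20}. Our boundary representation is close to the finite-grid description of Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS}, whose corner weights depend only on differences of densities. Coupling a thin strip with Brownian motions goes back to \cite{GW91,BS05,BM05}. The link between LPP and random matrices is due to \cite{Joh00,Bar01}, and the fact that a tableau encodes the passage times across a block is discussed in \cite{DNV22}. Real Wishart and Gaussian matrices are compared in total variation in \cite{JL15,BDER16}, and through entropy in \cite{BG18}. Section \ref{sec:gen} uses stationary cocycles and path crossing in the spirit of \cite{GRS17}.

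\section{Queues in stationarity}\label{sec:q}
This section prepares the proof of Theorem \ref{thm:jumps}. Its main result is Proposition \ref{prop:sort}.

\subsection{Preliminaries}
Let $s,a\in(0,\infty)^\Z$ be service and inter-arrival times. Assume that both have Ces\`aro means at $-\infty$, and that the mean of $s$ is the smaller one. The sojourn and idle times are
\[
t_m=\sup_{j\le m}\Big(\sum_{l=j}^ms_l-\sum_{l=j+1}^ma_l\Big),\qquad e_m=(a_m-t_{m-1})^+ .
\]
They satisfy $t_m=t_{m-1}+s_m-a_m+e_m$. Put $D(s,a)=s+e$ and $R(s,a)=a-e$. We call $(s,a)\mapsto(D(s,a),R(s,a))$ a \textit{swap}, and $J(s,a)=t_0$ its \textit{barrier}. Longer arguments are nested: $D(s^1,\dots,s^k,a)=D(s^1,D(s^2,\dots,s^k,a))$, and $D(a)=a$.

For $m\ge1$ let $E_m=\sum_{l=1}^me_l$ and $Q_m=\sum_{l=1}^ma_l-\sum_{l=1}^{m-1}s_l$. The recursion gives $E_m=\max(E_{m-1},Q_m-t_0)$ with $E_0=0$. Hence, for each $n\ge1$,
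\begin{equation}\label{idle}
\sum_{m=1}^nD(s,a)_m=\sum_{m=1}^ns_m+\big(M(s,a)-J(s,a)\big)^+,\qquad M(s,a)=\max_{1\le m\le n}Q_m .
\end{equation}
We use two results of \cite[Lemmas B.2 and 4.4]{FS20}.
\begin{itemize}
\item[(Q1)] Let $s$ and $a$ be independent i.i.d.\ exponential sequences with rates $\rho>\rho'$. Then $D(s,a)$ and $R(s,a)$ are independent i.i.d.\ exponential sequences with rates $\rho'$ and $\rho$. Their restrictions to $m\le0$ and $J(s,a)$ are mutually independent, and $J(s,a)\sim\Exp(\rho-\rho')$.
\item[(Q2)] If $s,s',a$ have increasing means, then $D(s,s',a)=D(D(s,s'),R(s,s'),a)$.
\end{itemize}

\begin{lemma}\label{lem:rec}
$M(D(s,a),R(s,a))\ge\min(M(s,a),J(s,a))$.
\end{lemma}
\begin{proof}
The swap replaces $Q_m$ by $Q_m-E_m-E_{m-1}$. If $M\le J$, then $E_n=0$ and $M$ is unchanged. Otherwise, take the first $m$ with $Q_m>J$. Then $E_{m-1}=0$ and $E_m=Q_m-J$, so the new value at $m$ is $J$.
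\end{proof}

\subsection{Sorting and its barriers}
Fix $n,d\in\N$ and $0<r\le1/2$. Let $\delta=r/d$ and $\rho_i=1-i\delta$. Let $Y^0,\dots,Y^d$ be independent i.i.d.\ exponential sequences with rates $\rho_0,\dots,\rho_d$. Put
\[
f^i=D(Y^0,\dots,Y^i),\qquad h_i=\sum_{m=1}^nf^i_m,\qquad \cF_0=\sigma(Y^i_m:m\ge1,\ 0\le i\le d).
\]
Write $\ell^Y_k$ for $\ell_k$ computed with $Y^{j-1}$ on row $j$.

\begin{proposition}\label{prop:sort}
There are $\sigma$-fields $\cF_0\subset\dots\subset\cF_{d+1}$ and variables $M_i,J_i$, $1\le i\le d$, with the following properties.
\begin{enumerate}
\item[(a)] $M_i$ is $\cF_i$-measurable. The variable $J_i\sim\Exp(\delta)$ is independent of $\cF_i$ and is $\cF_{i+1}$-measurable. Moreover $h_i-h_{i-1}=(M_i-J_i)^+$.
\item[(b)] $M_1=M(Y^0,Y^1)$, and $M_{i+1}\ge\min(M_i,J_i)$ for $i<d$.
\end{enumerate}
In addition, there are independent exponential variables $\tilde J_1,\dots,\tilde J_d$, with rates at most $r$ and independent of $\cF_0$, such that
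\begin{equation}\label{tandem}
h_d=\max_{1\le k\le d+1}\Big[\ell_k^Y(n)-\sum_{j<k}\tilde J_j\Big].
\end{equation}
\end{proposition}
\begin{proof}
Start from the list $Z^0=(Y^0)$. At stage $i$, append $Y^i$ to $Z^{i-1}$ and swap the entries in positions $(i,i+1),(i-1,i),\dots,(1,2)$, in this order. Call the result $Z^i$.

By (Q1), the list always consists of independent i.i.d.\ exponential sequences, and each swap exchanges two rates. The entry moving forward has the smallest rate $\rho_i$, so every swap is defined. By (Q2), swaps preserve the map $a\mapsto D(Z_1,Z_2,\dots,a)$ on sequences of larger mean. Therefore $Z^i_1=D(Z^{i-1}_1,\dots,Z^{i-1}_i,Y^i)=f^i$.

The last swap of stage $i$ acts on a pair $(f^{i-1},u^i)$ with rates $\rho_{i-1}$ and $\rho_i$. Let $M_i=M(f^{i-1},u^i)$ and $J_i=J(f^{i-1},u^i)$. The formula for $h_i-h_{i-1}$ is then \eqref{idle}.

Call the coordinates $m\le0$ of a sequence its past, and the rest its future. At any time, consider the barriers used so far, the pasts of the current entries, and the pasts of the unused inputs. These are mutually independent. Indeed, by (Q1) a swap replaces two of these objects by three independent functions of them. They are all functions of the pasts of the $Y^i$, so they are independent of $\cF_0$.

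The futures of the outputs of a swap are determined by its barrier and the futures of its inputs. Let $\cF_i$ be generated by $\cF_0$ and the barriers that precede $J_i$, and let $\cF_{d+1}$ contain all the barriers. This gives (a).

The sequence $u^{i+1}$ has the form $D(Z^i_2,\cdot)$, so $u^{i+1}\ge Z^i_2=R(f^{i-1},u^i)$ coordinatewise. Since $M$ is increasing in its second argument, (b) follows from Lemma \ref{lem:rec}.

Finally, put $g^j=D(Y^j,\dots,Y^d)$ and $\tilde J_{j+1}=J(Y^j,g^{j+1})\sim\Exp(\rho_j-\rho_d)$. These are the barriers of a single pass through the list $(Y^0,\dots,Y^d)$, so the argument above gives their independence. By \eqref{idle}, for every $n$,
\[
\sum_{l=1}^ng^j_l=\max\Big\{\sum_{l=1}^nY^j_l,\ \max_{1\le m\le n}\Big[\sum_{l=1}^mg^{j+1}_l+\sum_{l=m}^nY^j_l\Big]-\tilde J_{j+1}\Big\}.
\]
Iterating from $g^0=f^d$ gives \eqref{tandem}.
\end{proof}

\section{The Busemann process}\label{sec:bus}
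We recall the properties that we need, derive the boundary representation, and bound the number of jumps on the lattice.

\subsection{Definition and main properties}
As in \cite{FS20}, geodesics come from the south-west. For $\Exp(1)$ weights and fixed $\rho\in(0,1)$, almost surely
\[
B^\rho_{x,y}=\lim_{m\to\infty}[L(v_m,y)-L(v_m,x)]\qquad\text{whenever }v_m/m\to-(\rho^2,(1-\rho)^2).
\]
The process is stationary under lattice shifts, and each $B=B^\rho$ satisfies
\begin{equation}\label{coc}
B_{x,y}+B_{y,z}=B_{x,z},\qquad \omega_x=\min(B_{x-e_1,x},B_{x-e_2,x}).
\end{equation}
Let $I^\rho_m=B^\rho_{(m-1)e_1,me_1}$. We take the following from \cite[Section 3]{FS20}. The sequence $I^\rho$ is i.i.d.\ $\Exp(\rho)$. Each $\rho\mapsto I^\rho_m$ is nonincreasing, has no fixed discontinuity, and is a step function on compact intervals. For $\rho_0>\dots>\rho_d$,
\begin{equation}\label{FS}
(I^{\rho_i})_{0\le i\le d}\sim\big(D(Y^0,\dots,Y^i)\big)_{0\le i\le d},
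\end{equation}
where the $Y^i$ are independent i.i.d.\ $\Exp(\rho_i)$ sequences. The map $D$ is positively homogeneous, so
\begin{equation}\label{scal}
(\lambda I^{\lambda\rho})_{0<\rho<1}\sim(I^\rho)_{0<\rho<1}\qquad\text{for }0<\lambda\le1 .
\end{equation}

We also record two deterministic consequences of \eqref{coc}, valid for arbitrary real weights. The \textit{backward path} from $y$ steps repeatedly from $x$ to a neighbour $x-e_j$ with $B_{x-e_j,x}=\omega_x$. Summing increments along paths gives, for $z\le y$,
\begin{equation}\label{dom}
B_{z,y}\ge L(z,y)-\omega_z,\quad\text{with equality if $z$ is on the backward path from $y$.}
\end{equation}
Consequently, for $i,k\ge1$,
\begin{equation}\label{dom2}
B_{0,ie_1}\ge\ell_k(i)-B_{(1-k)e_2,0},
\end{equation}
with equality if the backward path from $ie_1$ enters column $0$ in row $k$.

\subsection{A boundary condition that does not depend on $N$}
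Let $V_j(s)=B^{1-s}_{-je_2,(1-j)e_2}$ for $j\ge1$ and $0<s<1$, taken right-continuous in $s$. Exchanging the two coordinates shows that $(V_j(s))_{j,s}\sim(I^s_{1-j})_{j,s}$. Define
\[
U_j(\tau)=\tfrac12V_j(\tau/2),\qquad S_k(\tau)=\sum_{j<k}U_j(\tau),\qquad 0<\tau\le1 .
\]
For fixed $\tau$ the $U_j(\tau)$ are i.i.d.\ $\Exp(\tau)$, and they are nonincreasing in $\tau$. We set $S_1(0)=0$ and $S_k(0)=\infty$ for $k\ge2$, which are the limits as $\tau\downarrow0$. By \eqref{scal},
\begin{equation}\label{scalV}
(rV(r\tau))_{0<\tau\le1}\sim(U(\tau))_{0<\tau\le1}\qquad\text{for every }0<r\le1/2 .
\end{equation}

We parametrize the window by
\[
\eps=\tfrac12\mu_0N^{-1/3},\qquad r=\frac{2\eps}{1+\eps},\qquad \rho_+=\frac{1+\eps}2,\qquad \tau=\frac{\mu+\mu_0}{2\mu_0}\in[0,1].
\]
Then $\frac12-\frac\mu4N^{-1/3}=\rho_+(1-r\tau)$ and $\rho_+r=\eps$. Let $U$ be independent of the weights that define the $\ell_k$ and of the Brownian motions that define the $\beta_k$. Set
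\begin{align}
H_\tau(i)&=\max_{k\ge1}\Big[\frac2{1+\eps}\ell_k(i)-2i-\eps^{-1}S_k(\tau)\Big],\label{H}\\
\hat H_\tau(t)&=\max_{k\ge1}\Big[2\beta_k(t)-2\eps t-\eps^{-1}S_k(\tau)\Big].\label{Hhat}
\end{align}
We first check that few values of $k$ matter.

\begin{lemma}\label{lem:mom}
For $k\ge2$,
\[
\|\ell_k(n)-\ell_1(n)\|_k\le C(\sqrt{nk}+k),\qquad \|\beta_k(n)-\beta_1(n)\|_k\le C\sqrt{nk}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{dom2} to $B^{1-s}$ with $s=\min(1/2,\sqrt{k/n})$. Its horizontal term has the law of $\Gamma_n/(1-s)$, and its vertical term has the law of $\Gamma_{k-1}/s$. Since $\ell_1(n)\sim\Gamma_n$, Minkowski's inequality gives
\[
\|\ell_k(n)-\ell_1(n)\|_k\le3\|\Gamma_n-n\|_k+2ns+s^{-1}\|\Gamma_{k-1}\|_k .
\]
Now $\|\Gamma_n-n\|_k\le C(\sqrt{nk}+k)$ by Bernstein's inequality, and $\|\Gamma_{k-1}\|_k\le2k$. This proves the first bound. The second follows from the first by Donsker's theorem, Fatou's lemma and Brownian scaling.
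\end{proof}

For $k\ge2$ define
\[
A_k=\{r(\ell_k(n)-\ell_1(n))>S_k(1)\},\qquad \hat A_k=\{2\eps(\beta_k(n)-\beta_1(n))>S_k(1)\}.
\]
Off $A_k$, the $k$th term of \eqref{H} is at most the first term, for all $\tau\in[0,1]$ and all $i\le n$. This follows from monotonicity in $i$ and $\tau$. The same holds for $\hat A_k$ and \eqref{Hhat}.

\begin{lemma}\label{lem:depth}
We have
\[
\P(A_k)\le\big(C\eps\sqrt{n/k}+C\eps\big)^{k-1},\qquad \P(\hat A_k)\le\big(C\eps\sqrt{n/k}\big)^{k-1}.
\]
The second bound holds for all real $n,\eps>0$. If $n\le4x_0N^{2/3}$, then $n\eps^2\le\kappa$, and both probabilities are at most $e^{-k}$ for $k\ge k_0:=\lceil C\kappa\rceil$.
\end{lemma}
\begin{proof}
Use $\P(S_k(1)\le z)\le z^{k-1}/(k-1)!$, independence and Lemma \ref{lem:mom}. The last claim holds because $\eps\le c_0/2$ is small.
\end{proof}

In particular, on a bounded spatial interval, both \eqref{H} and \eqref{Hhat} are almost surely maxima of finitely many terms. Hence they are c\`adl\`ag in $\tau$.

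\begin{proposition}\label{prop:rep}
As processes indexed by $|\mu|\le\mu_0$ and integers $i\ge0$,
\[
N^{1/3}G^N_\mu(N^{-2/3}i)\sim H_\tau(i).
\]
\end{proposition}
\begin{proof}
Fix $s\in(0,1)$. The backward path of $B^{1-s}$ from $ie_1$ reaches column $0$ almost surely. Otherwise we would have $B^{1-s}_{x-e_2,x}=\omega_x$ for all sufficiently low $x$ in some column. This contradicts the law of large numbers, since the two means are $1/s$ and $1$. So \eqref{dom2} gives
\[
B^{1-s}_{0,ie_1}=\max_{k\ge1}\Big[\ell_k(i)-\sum_{j<k}V_j(s)\Big].
\]
The process $V$ depends only on the weights in columns $\le0$, so it is independent of the $\ell_k$. By \eqref{scal}, $I^{\rho_+(1-r\tau)}\sim\rho_+^{-1}I^{1-r\tau}$ jointly in $\tau>0$. By \eqref{scalV}, $\rho_+^{-1}V(r\tau)\sim\eps^{-1}U(\tau)$. This identifies the finite-dimensional distributions for $\tau>0$, and right-continuity completes the proof.
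\end{proof}

\subsection{Bounds on the number of jumps}
Let $\cN_{n,r}$ be the number of jumps of $\rho\mapsto\sum_{m=1}^nI^\rho_m$ in $[\rho_+(1-r),\rho_+]$.

\begin{proposition}\label{prop:jumps}
Let $n\to\infty$ and $r\sqrt n\to\sqrt2\,\alpha$, where $0<\alpha\le\alpha_0$. For each $k\ge1$, all limit points of $\P(\cN_{n,r}\ge k)$ lie between $(c_{\alpha_0}\alpha)^kk^{-3k/2}$ and $(C_{\alpha_0}\alpha)^kk^{-3k/2}$.
\end{proposition}
\begin{proof}
In the setting of Proposition \ref{prop:sort}, put $X_i=h_i-h_{i-1}$ and $\cN^d=\#\{i:X_i>0\}$. By \eqref{FS} and homogeneity, $(h_i)$ has the law of our step function sampled on a grid and multiplied by $\rho_+$. Hence $\cN^d\Rightarrow\cN_{n,r}$ as $d\to\infty$.

\textit{Upper bound.} Let $d\ge4k$ and $\Lambda_j=\ell^Y_j(n)-\ell^Y_1(n)$. Compare the $Y^i$ with the $\Exp(1)$ weights $\rho_iY^i$. This gives $\Lambda_j\le2(\ell_j(n)-\ell_1(n))+2r\ell_1(n)$. Since $\|\Gamma_n\|_j\le n+j$, Lemma \ref{lem:mom} yields, for large $n$ and all $2\le j\le d+1$,
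\begin{equation}\label{Lam}
r\|\Lambda_j\|_j\le Cr(\sqrt{nj}+j+rn)\le C_{\alpha_0}\alpha\sqrt j+Crj .
\end{equation}

By Proposition \ref{prop:sort}(a), given $\cF_i$ the variable $X_i$ has density at most $\delta$ on $(0,\infty)$. So for $i_1<\dots<i_k$, given $\cF_0$, the vector $(X_{i_1},\dots,X_{i_k})$ has density at most $\delta^k$ on $(0,\infty)^k$. The variable $\Lambda_{4k}$ is $\cF_0$-measurable, and the simplex of side $\Lambda_{4k}$ has volume $\Lambda_{4k}^k/k!$. Therefore
\[
\P(\cN^d\ge k,\ h_d-h_0\le\Lambda_{4k})\le\binom dk\frac{\delta^k\,\E\Lambda_{4k}^k}{k!}\le\frac{\E(r\Lambda_{4k})^k}{(k!)^2}.
\]
If $h_d-h_0>\Lambda_{4k}$, then by \eqref{tandem} some $j>4k$ satisfies $\sum_{l<j}\tilde J_l<\Lambda_j$. The $\tilde J_l$ have densities at most $r$, so for a given $j$ this has probability at most $\E(r\Lambda_j)^{j-1}/(j-1)!$. With \eqref{Lam} we get
\[
\P(\cN^d\ge k)\le\frac{(C_{\alpha_0}\alpha\sqrt k+Crk)^k}{(k!)^2}+\sum_{j>4k}\Big(\frac{C_{\alpha_0}\alpha}{\sqrt j}+Cr\Big)^{j-1}.
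\]
Let $d\to\infty$ and then $n\to\infty$, using dominated convergence in the series. The first term is then at most $(C_{\alpha_0}\alpha)^kk^{-3k/2}$. The series is at most
\[
(C_{\alpha_0}\alpha)^{4k}k^{-2k}\sum_{i\ge0}\frac{(C_{\alpha_0}\alpha)^i}{(i+1)^{i/2}},
\]
which satisfies a bound of the same form.

\textit{Lower bound.} Let $M^*=M(Y^0,\rho_1Y^1)\le M_1$. Its law does not depend on $d$, and it is independent of the i.i.d.\ variables $J_i$. By Proposition \ref{prop:sort}(b), $X_i>0$ whenever $J_i<\min(M^*,J_1,\dots,J_{i-1})$. So $\cN^d\ge k$ if exactly $k$ of the $J_i$ are below $M^*$ and these appear in decreasing order. Given $M^*$, this event has probability
\[
\frac1{k!}\binom dk(1-e^{-\delta M^*})^ke^{-\delta M^*(d-k)}\longrightarrow\frac{e^{-rM^*}(rM^*)^k}{(k!)^2}\qquad(d\to\infty).
\]
By Donsker's theorem and the reflection principle, $rM^*\Rightarrow2\alpha|Z|$, where $Z$ is standard normal. The event $\sqrt k\le|Z|\le2\sqrt k$ has probability at least $c^k$. Hence
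\[
\liminf_{n\to\infty}\P(\cN_{n,r}\ge k)\ge c^ke^{-4\alpha_0\sqrt k}\,(2\alpha\sqrt k)^kk^{-2k}.\qedhere
\]
\end{proof}

\section{Convergence to the stationary horizon}
We compare $H$ with $\hat H$, first in the uniform norm and then in total variation. Theorems \ref{thm:tv}--\ref{thm:jumps} are deduced in Section \ref{sec:all}.

\subsection{A uniform coupling}
\begin{proposition}\label{prop:coup}
For $2\le n\le4x_0N^{2/3}$, there is a coupling such that for all $p\ge1$
\[
\Big\|\sup_{0\le\tau\le1}\ \max_{0\le i\le n}|H_\tau(i)-\hat H_\tau(i)|\Big\|_p\le C_p\kappa\log n .
\]
\end{proposition}
\begin{proof}
Use the same $U$ in both processes. By \cite{KMT76}, the centred partial sums $X_j(i)=\sum_{m\le i}(y^j_m-1)$ can be coupled with $W_j$, independently over $j$, so that
\[
\P\Big(\max_{i\le n}|X_j(i)-W_j(i)|>C\log n+t\Big)\le Ce^{-ct}.
\]
It follows that
\[
\cE_j:=\max_{i\le n}|X_j(i)-W_j(i)|+\max_{i\le n}\sup_{i-1\le t\le i}|W_j(t)-W_j(i)|+\max_{i\le n}y^j_i
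\]
satisfies $\|\cE_j\|_p\le C_p\log n$.

Every sequence $(i_j)$ in the definition of $\ell_k(i)$ can be matched with a sequence $(t_j)$ in that of $\beta_k(i)$ such that $t_j\in[i_j-1,i_j]$, and conversely. Therefore
\[
|\ell_k(i)-i-\beta_k(i)|\le1+2\sum_{j\le k}\cE_j .
\]
The $k$th terms of \eqref{H} and \eqref{Hhat} differ by
\[
\frac2{1+\eps}\big[(\ell_k(i)-i-\beta_k(i))+\eps^2i-\eps\beta_k(i)\big].
\]

Let $K$ be the largest $k$ for which $A_k\cup\hat A_k$ occurs, with $K=1$ if there is none. Both maxima can be restricted to $k\le K$. By Lemma \ref{lem:depth}, $\P(K\ge k)\le4e^{-k}$ for $k\ge k_0$. The supremum in the statement is at most
\[
2+4\sum_{j\le K}\cE_j+2\kappa+2\eps\sup_{t\le n}|\beta_1(t)|+2\eps\big(\beta_K(n)-\beta_1(n)\big).
\]
By Minkowski and Cauchy--Schwarz,
\[
\Big\|\sum_{j\le K}\cE_j\Big\|_p\le\sum_j\|\cE_j\|_{2p}\,\P(K\ge j)^{1/(2p)}\le C_p\kappa\log n .
\]
With $k_1=\max(k_0,\lceil2p\rceil)$, monotonicity in $k$ and Lemma \ref{lem:mom} give
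\[
\|\beta_K(n)-\beta_1(n)\|_p\le C\sqrt{nk_1}+\sum_{k>k_1}C\sqrt{nk}\,\P(K=k)^{1/(2p)}\le C_p\sqrt{n\kappa}.
\]
Finally, $\|\sup_{t\le n}|\beta_1(t)|\|_p\le C_p\sqrt n$ and $\eps\sqrt n\le\sqrt\kappa$.
\end{proof}

\begin{corollary}\label{cor:G}
As processes indexed by $|\mu|\le\mu_0$ and $x\ge0$,
\[
G_\mu(x)\sim N^{-1/3}\hat H_\tau(N^{2/3}x)\sim\max_{k\ge1}\Big[2\beta_k(x)-\mu_0x-\frac2{\mu_0}S_k(\tau)\Big].
\]
\end{corollary}
\begin{proof}
The second identity is Brownian scaling. Its right side is continuous in $x$, c\`adl\`ag in $\mu$, and does not involve $N$. Fix $\mu_0$ and $x_0$, and let $N\to\infty$. By Propositions \ref{prop:rep} and \ref{prop:coup}, the finite-dimensional distributions of $G^N$ converge to those of this process. Now apply (G1).
\end{proof}

\subsection{Total variation}
For two laws with densities $p$ and $p'$, let $\Hel=\|\sqrt p-\sqrt{p'}\|_2$. The quantity $\Hel^2$ is at most $2$ and at most the relative entropy. It is subadditive over products and does not increase under measurable maps. If $|g|\le1_A$ almost surely under both laws, then Cauchy--Schwarz gives
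\begin{equation}\label{hel}
|\E g-\E'g|\le\int_A|p-p'|\le\Hel\cdot\big(\P(A)^{1/2}+\P'(A)^{1/2}\big).
\end{equation}

\begin{proposition}\label{prop:tv}
Let $n_1,\dots,n_{q-1}\in\N$, $i_j=n_1+\dots+n_j$, and $n=i_{q-1}\le4x_0N^{2/3}$. Let $\Theta$ be as in Theorem \ref{thm:tv}. Then the paths $\tau\mapsto(H_\tau(i_j))_j$ and $\tau\mapsto(\hat H_\tau(i_j))_j$ are within $C\kappa^{3/2}\Theta$ in total variation.
\end{proposition}
\begin{proof}
Put $i_0=0$. For $1\le l\le k$, let
\[
T^j_{k,l}=\frac2{1+\eps}L\big((i_{j-1}+1,1-k),(i_j,1-l)\big)-2n_j .
\]
Let $\hat T^j_{k,l}$ be twice the Brownian passage time from row $k$ at time $i_{j-1}$ to row $l$ at time $i_j$, minus $2\eps n_j$. Arrays with different $j$ are independent.

Decompose a path according to the rows in which it passes from one block to the next. This shows that $\frac2{1+\eps}\ell_k(i_j)-2i_j$ is the $(k,1)$ entry of the max-plus product of $T^1,\dots,T^j$. The same product of the arrays $\hat T$ gives $2\beta_k(i_j)-2\eps i_j$.

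Restrict the arrays to indices at most $K$. If $K\le n_j/2$, then by Lemma \ref{lem:rsk} the arrays $T^j$ and $\hat T^j$ are distributed as the images, under a single map, of
\[
\mathsf W_{n_j}\qquad\text{and}\qquad(1+\eps)\sqrt{n_j}\,\mathsf H+(1-\eps^2)n_j\,\mathrm{Id}.
\]
The map is $X\mapsto F_K(\frac2{1+\eps}X-2n_j\mathrm{Id})$. Since $n_j\eps^2\le\kappa$, Lemma \ref{lem:kl} gives $\Hel^2\le4(K+\kappa)^3/n_j$. This bound is trivial when $K>n_j/2$. Summing over $j$, the Hellinger distance between the full data $(U,(T^j)_j)$ and $(U,(\hat T^j)_j)$ up to depth $K$ is at most
\begin{equation}\label{helK}
2(K+\kappa)^{3/2}\Theta .
\end{equation}

Let $H^{(k)}$ and $\hat H^{(k)}$ be the two paths with the maxima restricted to their first $k$ terms. They are the same function of the respective data up to depth $k$. Likewise, $A_k$ and $\hat A_k$ are the same event in terms of these data. Let $\phi$ be a measurable function of the path with values in $[0,1]$. Then
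\[
|\phi(H^{(k)})-\phi(H^{(k-1)})|\le1_{A_k},
\]
and similarly for $\hat H$. The truncated paths eventually equal the full ones. Telescoping from $k_0$, and using \eqref{hel}, \eqref{helK} and Lemma \ref{lem:depth}, we obtain
\[
|\E\phi(H)-\E\phi(\hat H)|\le4(k_0+\kappa)^{3/2}\Theta+\sum_{k>k_0}4(k+\kappa)^{3/2}\Theta\,e^{-k/2}\le C\kappa^{3/2}\Theta.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}\label{sec:all}
\begin{proof}[Proof of Theorem \ref{thm:tv}]
One of the $x_j$ is $0$, so $G^N[\mathbf x]$ and $G[\mathbf x]$ are determined by the increments from $x_1$. By stationarity we may move $x_1$ to the origin. The upper bound then follows from Proposition \ref{prop:rep}, Corollary \ref{cor:G} and Proposition \ref{prop:tv}.

For the lower bound take $\mu=0$. Let $\xi_j=1$ if the increment over $[x_j,x_{j+1}]$ is nonpositive, and $\xi_j=-1$ otherwise. These signs are independent under both laws. They have mean $0$ for $G$, and mean $\theta_j=2\P(\Gamma_{n_j}\le n_j)-1$ for $G^N$. Ramanujan's formula (see \cite{Choi94}) states that
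\[
\P(\Gamma_n\le n)=\tfrac12+\vartheta_n\frac{e^{-n}n^n}{n!},\qquad \tfrac13<\vartheta_n<\tfrac12 .
\]
Hence $\theta_j\ge cn_j^{-1/2}$, and Lemma \ref{lem:prod} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Couple the increments of the two processes from the point $-\frac n2N^{-2/3}$. This is done by stationarity, Proposition \ref{prop:rep}, Proposition \ref{prop:coup} and Corollary \ref{cor:G}. Recentring at the origin at most doubles the error, which gives the stated bound at the lattice points.

Between two adjacent lattice points, the error increases by at most the oscillation of $G_\mu$ on that cell. By (G2), this is at most the larger of the oscillations of $G_{-\mu_0}$ and $G_{\mu_0}$. The maximum of these over the $n$ cells has $L^p$ norm at most $C_pN^{-1/3}\sqrt{\log n}+\mu_0N^{-2/3}$. This proves the upper bound.

Now take any coupling. Since $\E G^N_{\mu_0}(x_0)=\mu_0x_0/(1-\eps)$, comparing means gives
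\[
\E\Delta\ge\tfrac12\mu_0^2x_0N^{-1/3}.
\]
The window contains $n'$ complete lattice cells, where $n-2\le n'\le n$. The largest increment of $G^N_0$ over one of them has mean at least $N^{-1/3}(2\log n'-2)$. The largest increment of $G_0$ has mean at most $2N^{-1/3}\sqrt{2\log n'}$. The two maxima differ by at most $2\Delta$, so $\E\Delta\ge cN^{-1/3}\log n$ for large $n$. Averaging the two lower bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
By (G2), $\cN$ is the number of jumps of $\mu\mapsto G_\mu(x_0)-G_\mu(-x_0)$. Let $n\to\infty$ through even integers, with $N=(n/(2x_0))^{3/2}$. Then $\pm x_0$ are lattice points and $r\sqrt n\to\sqrt2\,\alpha$. Theorem \ref{thm:tv} with $\mathbf x=(-x_0,0,x_0)$ gives $\P(\cN_{n,r}\ge k)\to\P(\cN\ge k)$. Now apply Proposition \ref{prop:jumps}.
\end{proof}

\section{General weights near the axis}\label{sec:gen}
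In this section we prove Theorem \ref{thm:univ}. The only inputs on the Busemann functions are stationarity, \eqref{coc} and their means.

\subsection{Definition and means}
Let $\gamma$ be the shape function of the model, which is concave and homogeneous. We use the Busemann process of \cite{JR20}, as described in \cite[Section 2.2]{JRS23}, reflected through the origin. It consists of random functions $B^{\xi\pm}$, one for each direction $-\xi$ and each sign, possibly on an extended probability space. They are jointly stationary with the weights under lattice shifts, and they satisfy \eqref{coc}. The vector $(\E B^{\xi\pm}_{0,e_1},\E B^{\xi\pm}_{0,e_2})$ is the supergradient $\nabla\gamma(\xi\pm)$.

After an affine change of the weights, we may assume $\bar\omega=0$ and $\sigma=1$. Martin \cite[Theorem 2.4]{Mar04} proved that
\[
\gamma(1,\eta)=2\sqrt\eta+o(\sqrt\eta)\qquad\text{as }\eta\downarrow0 .
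\]
Let $(a,b)$ be a supergradient at $(1,\eta)$. Concavity gives $b\sqrt\eta\to1$. Homogeneity gives $a=\gamma(1,\eta)-\eta b$, so $a/\sqrt\eta\to1$. Hence
\begin{equation}\label{means}
2\sqrt N\,\E B^{N,i}_{0,e_1}\to\mu_i,\qquad \frac2{\sqrt N}\,\E B^{N,i}_{0,e_2}\to\frac4{\mu_i}.
\end{equation}

\subsection{Subsequential limits}
For $x\ge0$ and $k\ge1$ put
\[
g^N_i(x)=\frac2{\sqrt N}B^{N,i}_{0,\lfloor Nx\rfloor e_1},\qquad s^N_{i,k}=\frac2{\sqrt N}B^{N,i}_{(1-k)e_2,0},\qquad b^N_k(x)=\frac2{\sqrt N}\ell_k(\lfloor Nx\rfloor).
\]
By Donsker's theorem, $(b^N_k)_k\Rightarrow(2\beta_k)_k$ locally uniformly. By \eqref{coc}, the function $g^N_i-b^N_1$ is nonnegative and nondecreasing, and each $s^N_{i,k+1}-s^N_{i,k}$ is at least $2N^{-1/2}$ times a weight. Together with \eqref{means}, this makes all these variables tight.

Take any subsequence. By Skorokhod's representation, along a further subsequence we may assume that almost surely $b^N_k\to2\beta_k$ locally uniformly, $s^N_{i,k}\to s_{i,k}$, and $g^N_i(x)\to g_i(x)$ for rational $x\ge0$.

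\begin{lemma}\label{lem:lim}
Let $X\in\N$, and let $x>0$ be rational.
\begin{enumerate}
\item[(a)] $\E g_i(x)\le\mu_ix$. The increments $s_{i,k+1}-s_{i,k}$ are nonnegative and stationary in $k$, with mean at most $4/\mu_i$. Jointly in $i$ and $x$, $g_i(X+x)-g_i(X)\sim g_i(x)$.
\item[(b)] $g_i(X)\ge2\beta_k(X)-s_{i,k}$ for every $k$.
\item[(c)] If $2\beta_l(X)-s_{i,l}>\max_{j\le k}[2\beta_j(X)-s_{i,j}]$ for some $l$, then
\[
g_i(X+x)-g_i(X)\ge2\beta_k(X+x)-2\beta_k(X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from stationarity, the lower bounds just noted, and Fatou's lemma. Part (b) is the limit of \eqref{dom2}.

For (c), the strict inequality also holds for the prelimit variables when $N$ is large. Write $B=B^{N,i}$, and let
\[
u=(1,1-k),\qquad y=NXe_1,\qquad y'=\lfloor N(X+x)\rfloor e_1 .
\]
By \eqref{dom2}, the backward path from $y$ cannot enter column $0$ in a row $j\le k$. So it visits row $k$ in a positive column. It therefore meets a maximizing path from $u$ to $y'$, at some vertex $z$. By \eqref{dom},
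\[
B_{y,y'}=B_{z,y'}-B_{z,y}\ge L(z,y')-L(z,y)\ge L(u,y')-L(u,y).
\]
The last step uses $L(u,y')=L(u,z)+L(z,y')-\omega_z$ and $L(u,y)\ge L(u,z)+L(z,y)-\omega_z$. Now let $N\to\infty$.
\end{proof}

The variable $\beta_k(1)$ has the law of the largest eigenvalue of a $k\times k$ GUE matrix \cite{Bar01}, so $\beta_k(1)/\sqrt k\to2$ in probability. By scaling and monotonicity in $k$, for each $\theta_0>0$,
\begin{equation}\label{lln}
\max_{k\le\theta_0X}\Big|\frac{2\beta_k(X)}X-4\sqrt{k/X}\Big|\to0\qquad\text{in probability as }X\to\infty .
\end{equation}

\begin{lemma}\label{lem:slope}
Almost surely, $s_{i,k}/k\to4/\mu_i$.
\end{lemma}
\begin{proof}
By the ergodic theorem, the limit $\zeta\ge0$ exists and satisfies $\E\zeta\le4/\mu_i$. Take $\theta_1,\dots,\theta_m>0$. Apply Lemma \ref{lem:lim}(b) with $k=1$ and with each $k=\lceil\theta_jX\rceil$. Then \eqref{lln} and Fatou's lemma give
\[
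\mu_i\ge\liminf_{X\to\infty}\E\,\frac{g_i(X)-2\beta_1(X)}X\ge\E\max_j\big(4\sqrt{\theta_j}-\zeta\theta_j\big)^+ .
\]
The supremum of $4\sqrt\theta-\zeta\theta$ over $\theta>0$ is $4/\zeta$. By monotone convergence and Jensen's inequality,
\[
\mu_i\ge\E[4/\zeta]\ge4/\E\zeta\ge\mu_i .
\]
Equality in Jensen's inequality forces $\zeta=4/\mu_i$ almost surely.
\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Theorem \ref{thm:univ}]
Take $\mu_0=\mu_d$, and let $U$ be independent of the limiting variables above. By Corollary \ref{cor:G} and (G3), the process
\begin{equation}\label{Ghat}
\hat G_\mu(x)=\max_{k\ge1}\Big[2\beta_k(x)-\frac2{\mu_0}S_k\Big(\frac\mu{2\mu_0}\Big)\Big],\qquad0<\mu\le2\mu_0,\ x\ge0,
\end{equation}
has the law of $G$. Its boundary term, divided by $k$, tends to $4/\mu$.

Choose $0<\mu_i'<\mu_i$ and $\theta_i\in(\mu_i'^2/4,\mu_i^2/4)$, and put $k_i=\lceil\theta_iX\rceil$. Fix a rational $x>0$. The assertions in the next two paragraphs hold with probability tending to $1$ as $X\to\infty$.

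The function $4\sqrt\theta-4\theta/\mu$ is strictly concave, with its maximum at $\theta=\mu^2/4$. By \eqref{lln} and Lemma \ref{lem:slope}, the hypothesis of Lemma \ref{lem:lim}(c) therefore holds with $k=k_i$ and $l=\lceil\mu_i^2X/4\rceil$.

Next, apply Lemma \ref{lem:depth} with $\eps=\mu_0/2$ and $n=X+x$. It shows that the maximum defining $\hat G_{\mu_i'}(X+x)$ is attained at some $k^*\le C_{\mu_0}X$. Then \eqref{lln} forces $k^*\le k_i$. The increment $\beta_k(X+x)-\beta_k(X)$ is nondecreasing in $k$, by the usual exchange of two crossing paths. Hence
\begin{align*}
\hat G_{\mu_i'}(X+x)-\hat G_{\mu_i'}(X)&\le2\beta_{k^*}(X+x)-2\beta_{k^*}(X)\\
&\le2\beta_{k_i}(X+x)-2\beta_{k_i}(X)\le g_i(X+x)-g_i(X).
\end{align*}

Apply this to all $i$ and to a finite set of rational $x$. The joint law of the left sides does not depend on $X$, and neither does that of the right sides. So $(g_i(x))_{i,x}$ stochastically dominates $(G_{\mu_i'}(x))_{i,x}$. Letting $\mu_i'\uparrow\mu_i$ and using (G2), it also dominates $(G_{\mu_i}(x))_{i,x}$. By Strassen's theorem, the two vectors can be coupled in coordinatewise order. But
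\[
\E g_i(x)\le\mu_ix=\E G_{\mu_i}(x),
\]
so the coupled vectors are equal.

In particular, each $g_i$ extends to a continuous function. The monotone functions $g^N_i-b^N_1$ converge at the rationals to the continuous function $g_i-2\beta_1$, so they converge locally uniformly. The same is then true of $g^N_i$ and of its linear interpolation. The subsequence was arbitrary, so we have convergence in law on $[0,\infty)$. Stationarity and (G3) extend it to $\R$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Random matrices}
Let $\mathsf W_n=XX^*$, where $X$ is a $K\times n$ matrix of independent complex Gaussians with $\E|X_{ij}|^2=1$. Let $\mathsf H$ be a $K\times K$ GUE matrix, with density proportional to $e^{-\operatorname{tr}\mathsf H^2/2}$. The next lemma combines classical facts.

\begin{lemma}\label{lem:rsk}
There is a continuous map $F_K$, from Hermitian $K\times K$ matrices to triangular arrays, with the following properties.
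\begin{enumerate}
\item[(a)] $F_K(aX+b\,\mathrm{Id})=aF_K(X)+b$ for $a>0$ and $b\in\R$.
\item[(b)] For $n\ge K$, the array of left-to-right passage times across a block of $n$ columns and $K$ rows of $\Exp(1)$ weights has the law of $F_K(\mathsf W_n)$.
\item[(c)] The corresponding Brownian array over an interval of length $n$ has the law of $F_K(\sqrt n\,\mathsf H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the rows are numbered upwards. Take nonnegative integer weights $w_{i,j}$. Form a word by writing, for $i=1,\dots,n$ in turn, $w_{i,1}$ copies of $1$, then $w_{i,2}$ copies of $2$, and so on. The passage time from $(1,l)$ to $(n,k)$ is the length of the longest weakly increasing subword with letters in $[l,k]$.

Deleting the letters outside an interval turns an elementary Knuth move into either such a move or the identity. Also, the length of the longest weakly increasing subword is invariant under Knuth moves \cite[Chapter 3]{Ful97}. So the passage time can be read from the row word of the insertion tableau.

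Let $\lambda^{(j)}$ be the shape formed by the entries $\le j$ of this tableau. Put $c_{m,j}=\lambda^{(j)}_m-\lambda^{(j-1)}_m$ for $m<j$, and $c_{j,j}=\lambda^{(j)}_j$. The passage time is the maximum of $\sum c_{m,j}$ over paths that start at some $(j,j)$ with $l\le j\le k$, end at $(1,k)$, and at each step decrease $m$ or increase $j$ by one.

Define $F_K(X)$ by this formula, taking $\lambda^{(j)}$ to be the decreasing list of eigenvalues of the $j\times j$ corner of $X$. Each path contains exactly one diagonal entry, which gives (a).

For geometric weights with parameter $z$, the RSK correspondence gives a tableau of shape $\lambda=\lambda^{(K)}$ a probability proportional to $z^{|\lambda|}s_\lambda(1^n)$. Multiply by $1-z$ and let $z\uparrow1$. By Weyl's dimension formula, the array $(\lambda^{(j)})_j$ converges to the law on nonnegative interlacing arrays with density proportional to
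\[
\prod_{i<j}(\lambda_i-\lambda_j)\prod_{i}\lambda_i^{n-K}e^{-\lambda_i}.
\]
This is also the law of the corner eigenvalues of $\mathsf W_n$. Indeed, the spectrum of $\mathsf W_n$ has density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{n-K}e^{-\lambda_i}$. Given the spectrum, the remaining corner eigenvalues are uniform on the interlacing polytope, whose volume is proportional to $\prod_{i<j}(\lambda_i-\lambda_j)$ \cite{Bar01}. This proves (b).

Finally, $(\mathsf W_n-n\,\mathrm{Id})/\sqrt n\Rightarrow\mathsf H$ as $n\to\infty$. So (c) follows from (a), (b), Donsker's theorem and Brownian scaling.
\end{proof}

\begin{lemma}\label{lem:kl}
Let $K\le n/2$, $\eps\ge0$ and $n\eps^2\le\kappa$. The relative entropy of $\mathsf W_n$ with respect to $(1+\eps)\sqrt n\,\mathsf H+(1-\eps^2)n\,\mathrm{Id}$ is at most $2(K+\kappa)^3/n$.
\end{lemma}
\begin{proof}
Sums and products below are over $0\le j<K$. The density of $\mathsf W_n$ is \cite{Goo63}
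\[
\frac{(\det X)^{n-K}e^{-\operatorname{tr}X}}{\pi^{K(K-1)/2}\prod_j\Gamma(n-j)}
\]
on positive definite $X$. We have $\E\mathsf W_n=n\,\mathrm{Id}$ and $\E\operatorname{tr}(\mathsf W_n-n\,\mathrm{Id})^2=nK^2$. Differentiating the normalizing constant in $n$ gives $\E\log\det\mathsf W_n=\sum_j\psi(n-j)$, where $\psi=\Gamma'/\Gamma$.

The density of $\sqrt v\,\mathsf H+m\,\mathrm{Id}$ is $2^{-K/2}(\pi v)^{-K^2/2}e^{-\operatorname{tr}(X-m\,\mathrm{Id})^2/(2v)}$. The relative entropy with respect to it therefore equals
\begin{equation}\label{kl}
D_0+\frac{K^2}2\Big(\log\frac vn+\frac nv-1\Big)+\frac{K(n-m)^2}{2v},
\end{equation}
where
\[
D_0=\frac K2\log2\pi+\frac{K^2}2(\log n+1)-nK+\sum_j\big[(n-K)\psi(n-j)-\log\Gamma(n-j)\big].
\]
Insert the bounds $\psi(a)\le\log a-\frac1{2a}$ and $\log\Gamma(a)\ge(a-\frac12)\log a-a+\frac12\log2\pi$. Since $\sum_j(K-j-\frac12)=K^2/2$, we obtain
\[
D_0\le\sum_j\Big(K-j-\frac12\Big)\log\frac n{n-j}+\sum_j\frac{K-j}{2(n-j)}\le\frac{K^3}n+\frac{K^2}n .
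\]
For $v=(1+\eps)^2n$ and $m=(1-\eps^2)n$, the other two terms of \eqref{kl} are at most $\frac32K^2\eps^2$ and $\frac12Kn\eps^4$. The claim follows from $n\eps^2\le\kappa$.
\end{proof}

\subsection{Products of biased signs}
A more general form of the next bound is due to Kontorovich \cite{Kon24}. We include a short proof.

\begin{lemma}\label{lem:prod}
Let $\P$ make finitely many signs $\xi_j$ independent with means $\theta_j\in(0,1]$, and let $\P'$ make them independent and fair. Then $\dtv(\P,\P')\ge c\min(1,\varsigma)$, where $\varsigma^2=\sum_j\theta_j^2$.
\end{lemma}
\begin{proof}
Define $t_j\in(0,\pi/2)$ by $\tan t_j=\theta_j/\max(\varsigma,\varsigma^2)$, and let $\Xi=\sum_jt_j\xi_j$. Then $\E'\sin\Xi=0$, whereas
\[
\E e^{\mathrm i\Xi}=\prod_j\cos t_j\,(1+\mathrm i\theta_j\tan t_j).
\]
Since $\sum_j\tan^2t_j\le1$, this number has modulus at least $e^{-1/2}$. Since $\sum_j\theta_j\tan t_j=\min(1,\varsigma)$, its argument lies between $\frac\pi4\min(1,\varsigma)$ and $1$. Hence $2\dtv(\P,\P')\ge\E\sin\Xi\ge c\min(1,\varsigma)$.
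\end{proof}

\end{document}
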